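\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\underline}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\newtheorem*{prob}{Problem (P\"{o}schel, 1974)}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Abelian Schur groups with a Sylow subgroup of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a \emph{Schur} group if each Schur ring over it comes from a permutation group. The last step in Ryabov's classification of abelian Schur groups is to prove that $C_4\times C_{2p}$, $E_8\times C_p$, $C_6\times C_{3^k}$, and $E_9\times C_{2q}$ are Schur groups. We give a short proof of this result by lifting automorphisms from $H$ to $H\times C_p$. The same argument shows that $H\times C_2$ is a Schur group for every abelian Schur group $H$ of odd order.
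\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $e$. An \emph{$S$-ring} over $G$ is a subring of $\Z G$ spanned by the sums of the classes of an inverse-closed partition of $G$ in which $\{e\}$ is a class. The classes are called \emph{basic sets}. Schur~\cite{Schur} showed that if $\Gamma\leq\sym(G)$ contains the group $G_r$ of right translations, then the orbits of the stabilizer $\Gamma_e$ are the basic sets of an $S$-ring $V(\Gamma,G)$. Such $S$-rings are \emph{schurian}, and $G$ is a \emph{Schur} group if it admits no others. Nonschurian $S$-rings were first found by Wielandt~\cite{Wi}, and the following problem goes back to~\cite{Po}.

\begin{prob}
Which finite groups are Schur groups?
\end{prob}

Write $C_n$ and $E_n$ for the cyclic and the elementary abelian group of order $n$. Evdokimov, Kov\'acs, and Ponomarenko solved the problem for cyclic groups~\cite{EKP1} and reduced the abelian case to a list of candidates~\cite{EKP2}. After the papers~\cite{MP,Ry,PR,RyI}, four families remained. Ryabov settled them in~\cite{RyII} by the following two theorems.

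\begin{theo}\label{main1}
For every odd prime $p$, both $C_4\times C_{2p}$ and $E_8\times C_p$ are Schur groups.
\end{theo}

\begin{theo}\label{main2}
For every $k\geq 1$ and every prime $q$, both $C_6\times C_{3^k}$ and $E_9\times C_{2q}$ are Schur groups.
\end{theo}

The classification stated in~\cite{RyII} is obtained by combining these theorems with the earlier papers, whose results we do not reprove (see also Remark~\ref{e16}). The proof of Theorem~\ref{main1} in~\cite{RyII} is a case analysis based on a computer list of the $S$-rings over groups of order~$8$. The proof of Theorem~\ref{main2} uses the detailed structure of $S$-rings over $C_{3^k}$ and $C_3\times C_{3^k}$.

We derive both theorems from one argument. Let $\A$ be an $S$-ring over $H\times C_p$, where $H$ is abelian and $p$ does not divide $|H|$. We show that the intersections of the basic sets with $H$ define an $S$-ring over $H$. The only obstacle to lifting its automorphisms to $\A$ is a cyclic group $\Theta$ of algebraic automorphisms, whose order divides $p-1$. For $|H|=8$ this obstacle is removed by hand, so the proof of Theorem~\ref{main1} needs no computer and no earlier result on Schur groups. For $p=2$ there is no obstacle, and we obtain a general statement.

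\begin{theo}\label{main3}
If $H$ is an abelian Schur group of odd order, then $H\times C_2$ is a Schur group.
\end{theo}

Theorem~\ref{main2} follows at once from this and the known Schur property of $C_3\times C_{3^k}$ and $E_9\times C_q$. The one exception is the group $E_9\times C_4$, for which we quote the same published computation as~\cite{RyII} does.

Several ingredients are not ours. Lemma~\ref{cosets}(1) is essentially in \cite[Section~6]{EKP2} and \cite[Section~3]{MS}, Lemma~\ref{cosets}(2) is its dual, and property~\eqref{star} is a form of the star decomposition from~\cite{MS}. The partition used in Lemma~\ref{dense} is studied one basic set at a time in~\cite{PR,RyII}, and a special case occurs in~\cite{MS}. Our gluing of automorphisms is modelled on the generalized wreath product of permutation groups~\cite{EP}, and the role of $\alt(4)$ for the $S$-ring of rank~$2$ on four points is noted in~\cite{RyI}. What we add is that the two partitions of $H$ in Lemmas~\ref{cosets}(3) and~\ref{dense} define $S$-rings, and that schurity can be deduced from them.

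Section~2 fixes the notation. Section~3 describes the basic sets of an $S$-ring over $H\times C_p$, and Section~4 constructs its automorphisms. Groups of order~$8$ are treated in Section~5. The theorems are proved in Sections~6 and~7.

\section{Preliminaries}

From now on, all $S$-rings are over abelian groups. Let $\A$ be an $S$-ring over $G$.

\vspace{2mm}
\noindent For $X\subseteq G$, put $\un{X}=\sum_{x\in X}x$, $X^{(m)}=\{x^m:x\in X\}$, and $\rad(X)=\{g\in G:Xg=X\}$.

\vspace{2mm}
\noindent The basic set containing $x$ is denoted by $[x]$ or $[x]_\A$, and $x\sim y$ means that $[x]=[y]$.

\vspace{2mm}
\noindent The trivial $S$-ring $\T_G$ has the basic sets $\{e\}$ and $G^\#=G\setminus\{e\}$.

\vspace{2mm}
\noindent A union of basic sets is an \emph{$\A$-set}, and a subgroup which is an $\A$-set is an \emph{$\A$-subgroup}.
\vspace{2mm}

We use the following standard facts freely (see \cite[Chapter~IV]{Wi} and \cite[Sections~2--3]{EKP2}). If $X$ is an $\A$-set, then $\langle X\rangle$ and $\rad(X)$ are $\A$-subgroups. If $X$ and $\{t\}$ are basic sets, then so is $Xt$. If $N\leq U$ are $\A$-subgroups, then $S=U/N$ is an \emph{$\A$-section}, and the images of the basic sets lying in $U$ are the basic sets of an $S$-ring $\A_S$ over $S$. If $G$ is the direct product of two $\A$-subgroups, then both projections of a basic set are basic sets.

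The $S$-ring $\A$ is the \emph{$U/N$-wreath product} if every basic set outside $U$ is a union of $N$-cosets. For $U=N$, this is the wreath product $\A_N\wr\A_{G/N}$. Wreath products and tensor products of schurian $S$-rings are schurian.

\begin{lemm}[{Schur; see \cite[Theorem~23.9]{Wi}}]\label{mult}
If $X$ is a basic set and $m$ is coprime to $|G|$, then $X^{(m)}$ is a basic set.
\end{lemm}

\begin{lemm}[{see \cite[Section~2.4]{PR}}]\label{dual}
Call two characters of $G$ equivalent if they agree on $\A$. The equivalence classes are the basic sets of an $S$-ring $\widehat{\A}$ over the character group $\widehat{G}$. Taking annihilators is an inclusion-reversing bijection from the $\A$-subgroups onto the $\widehat{\A}$-subgroups.
\end{lemm}

An \emph{algebraic automorphism} of $\A$ is a permutation $\tau$ of the basic sets whose linear extension is a ring automorphism. It fixes $\{e\}$, commutes with inversion, and preserves the sizes of basic sets. A permutation $f$ of $G$ \emph{induces} $\tau$ if
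$$[f(x)f(y)^{-1}]=\tau([xy^{-1}])\quad\text{for all }x,y\in G.$$
The permutations inducing the identity form the group $\aut(\A)\geq G_r$, and $\A$ is schurian if and only if $\aut(\A)_e$ is transitive on every basic set. Each $f\in\aut(\A)_e$ acts on each $\A$-section $S$ as an automorphism $f^S$ of $\A_S$.

\section{Basic sets of an $S$-ring over $H\times C_p$}

In Sections~3 and~4, $\A$ is an $S$-ring over $G=H\times P$, where $H$ is abelian and $P=\langle z\rangle$ has prime order $p$ not dividing $|H|$. Let $H_1$ be the largest $\A$-subgroup contained in $H$, and let $P_1$ be the least $\A$-subgroup containing $P$. Put $L=P_1\cap H$, so that $P_1=L\times P$. For $X\subseteq G$ and $g\in P$, put
$$X_g=\{h\in H:~hg\in X\}.$$

\begin{lemm}\label{cosets}
The following statements hold:
\begin{enumerate}
\tm{1} if $h\in H\setminus H_1$, then $hP\subseteq[h]$;
\tm{2} if $x\in G\setminus H$, then $xL\subseteq[x]$;
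\tm{3} the nonempty intersections of the basic sets of $\A$ with $H$ are the basic sets of an $S$-ring $\A^0$ over $H$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $X$ be a basic set, and put $N_i=\{h\in H:|X\cap hP|=i\}$. Then
$$\un{X}^p\equiv\sum_{x\in X}x^p\equiv\sum_{0<i<p}i\,\un{N_i^{(p)}}\pmod p.$$
So for $0<i<p$, the set $N_i^{(p)}$ is an $\A$-set, and hence so is $N_i$ by Lemma~\ref{mult}. It generates an $\A$-subgroup contained in $H$, so $N_i\subseteq H_1$. This proves~(1).

To prove~(2), apply~(1) to $\widehat{\A}$ over $\widehat{H}\times\widehat{P}$. By Lemma~\ref{dual}, the largest $\widehat{\A}$-subgroup in $\widehat{H}$ consists of the characters trivial on $L$. Hence, if $\chi\in\widehat{H}$ is nontrivial on $L$, the number
$$(\chi\lambda)(\un{X})=\sum_{g\in P}\lambda(g)\chi(\un{X_g})$$
does not depend on $\lambda\in\widehat{P}$. By Fourier inversion, $\chi(\un{X_g})=0$ for $g\neq e$. As this holds for all such $\chi$, the set $X_g$ is a union of $L$-cosets.

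For~(3), let $\pi:\mathbb{Q}G\to\mathbb{Q}H$ be the ring homomorphism given by the projection onto $H$. If $X\subseteq H_1$, then $\pi(\un{X})=\un{X}$. Otherwise $X\cap H_1=\varnothing$, so $N_p=X\cap H$ by~(1), and
$$\pi(\un{X})=p\,\un{X\cap H}+\sum_{0<i<p}i\,\un{N_i}.$$
The last sum is a combination of basic sets lying in $H_1$. Therefore the elements $\un{X\cap H}$ span the ring $\pi(\mathbb{Q}\A)$. The other axioms are clear.
\end{proof}

The $S$-ring $\A$ is \emph{dense} if $H$ and $P$ are $\A$-subgroups.

\begin{lemm}\label{dense}
Let $\A$ be dense. Then there are an $S$-ring $\B$ over $H$, a group $M\leq\Z_p^*$, and an action $m\mapsto\tau_m$ of $M$ on $\B$ by algebraic automorphisms, such that the basic sets of $\A$ are the sets
\begin{equation}\label{form}
\bigcup_{m\in M}\tau_m(Y)\,g^m,
\end{equation}
where $Y$ is a basic set of $\B$ and $g\in P$.
\end{lemm}

\begin{proof}
By Lemma~\ref{mult}, the maps $\mu_k:hg\mapsto hg^k$, $k\in\Z_p^*$, permute the basic sets of $\A$. This has two consequences. First, the basic sets in $P$ are the orbits of a group $M\leq\Z_p^*$, namely of the stabilizer of $[z]$. Second, the partition $\mathcal{S}$ of $H$ into the nonempty sets $X_g$, where $X$ runs over the basic sets, is the same for all $g\in P^\#$. It contains $[z]_z=\{e\}$, and it is inverse-closed because $(X_g)^{-1}=(X^{-1})_{g^{-1}}$.

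The projection of a basic set $X$ to $P$ is an $M$-orbit. So for $m\in M$, the rule $\tau_m(X_z)=X_{z^m}$ defines a permutation of $\mathcal{S}$. Replacing $X$ by its images under the maps $\mu_k$, we get
$$\tau_m(X_g)=X_{g^m}\quad\text{whenever }g\in P^\#\text{ and }X_g\neq\varnothing.$$
Thus $M$ acts on $\mathcal{S}$, and the basic sets outside $H$ are the sets~\eqref{form} with $Y\in\mathcal{S}$ and $g\neq e$. Their projections to $H$ are the basic sets inside $H$, which gives~\eqref{form} for $g=e$.

Let $\mathcal{V}$ be the complex span of the elements $\un{Y}$, $Y\in\mathcal{S}$. It remains to show that $\mathcal{V}$ is a ring and that each $\tau_m$ is multiplicative. Write $\xi\in\mathbb{C}\A$ as $\sum_{g\in P}\xi_g g$ with $\xi_g\in\mathbb{C}H$. By~\eqref{form}, we have $\xi_g\in\mathcal{V}$ and $\tau_m(\xi_g)=\xi_{g^m}$ for all $g\in P$. Every $\lambda\in\widehat{P}$ gives a ring homomorphism
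$$\mathbb{C}\A\to\mathbb{C}H,\qquad \xi\mapsto\lambda(\xi)=\sum_{g\in P}\lambda(g)\xi_g,$$
with image $\mathcal{V}_\lambda\subseteq\mathcal{V}$. Since $\lambda(\mu_k(\xi))=\lambda^k(\xi)$, this image is the same for all $\lambda\neq1$. It contains $\mathbb{C}\A_H$, which is the image for $\lambda=1$. By Fourier inversion, it contains every $\xi_g$. Hence $\mathcal{V}=\mathcal{V}_\lambda$ for $\lambda\neq1$, and $\mathcal{V}$ is a ring. Finally,
$$\tau_m(\lambda^m(\xi))=\sum_{g\in P}\lambda(g^m)\xi_{g^m}=\lambda(\xi).$$
For $\lambda\neq 1$, both $\lambda^m$ and $\lambda$ are ring homomorphisms onto $\mathcal{V}$, so $\tau_m$ is multiplicative.
\end{proof}

\section{Schurity of $S$-rings over $H\times C_p$}

We distinguish two cases, according to whether $L$ is contained in $H_1$.

\begin{prop}\label{outside}
If $L\nleq H_1$ and $\A^0$ is schurian, then $\A$ is schurian.
\end{prop}

\begin{proof}
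Since $L\nleq H_1$, every $P_1$-coset contains an element $h\in H\setminus H_1$. For any such $h$, Lemma~\ref{cosets} gives first $hP\subseteq[h]$ and then $hP_1\setminus H\subseteq[h]$. As $hP_1\setminus H$ is nonempty, it follows that
\begin{equation}\label{star}
xP_1\setminus H_1\ \text{lies in a single basic set, for every }x\in G.
\end{equation}

Let $f$ be a permutation of $G$ that multiplies each $H_1$-coset by some element of $P_1$, depending on the coset. If $xy^{-1}\in H_1$, then $f(x)f(y)^{-1}=xy^{-1}$. Otherwise $f(x)f(y)^{-1}\in xy^{-1}P_1\setminus H_1$. So $f\in\aut(\A)$ by~\eqref{star}. Given $x\notin H_1$, choose $c\in P_1$ with $xc\in H\setminus H_1$. Multiply the coset $xH_1$ by $c$, multiply $xcH_1$ by $c^{-1}$ if it is a different coset, and fix all other points. This automorphism fixes $e$ and takes $x$ into $H$. Thus every orbit of $\aut(\A)_e$ meets $H$.

Next, let $h,h'\in H$ with $h\sim h'$, and let $g\in P^\#$. The basic sets $[hg]$ and $[h]$ have the same image in $G/P_1$, so $[hg]$ meets $h'P_1$. It is disjoint from $H_1$, and hence $hg\sim h'g$ by~\eqref{star}. It follows that for each $\alpha\in\aut(\A^0)$, the map $hg\mapsto\alpha(h)g$ is an automorphism of $\A$. Since $\A^0$ is schurian, for each basic set $X$ the set $X\cap H$ lies in one orbit of $\aut(\A)_e$. By the previous paragraph, so does $X$.
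\end{proof}

For the rest of the section, let $L\leq H_1$. Then $L=H_1\cap P_1$ and $U=H_1P_1=H_1\times P$ are $\A$-subgroups. Put $S=H_1/L$, and write $\bar h$ for the image of $h\in H_1$ in $S$. The $S$-ring $\A_{U/L}$ over $S\times P$ is dense. Let $\B$, $M$, and $\tau_m$ be given by Lemma~\ref{dense} for this $S$-ring, so that $\B$ is now an $S$-ring over $S$. Put
$$\Theta=\{\tau_m:~m\in M\}.$$
This is a cyclic group of order dividing $p-1$. The basic sets of $\A^0_S=\A_S$ are the sets $\bigcup_{\tau\in\Theta}\tau(Y)$, where $Y$ is a basic set of $\B$. By Lemma~\ref{cosets}(2) and~\eqref{form}, for $h,h'\in H_1$ and $g,g'\in P^\#$ we have
\begin{equation}\label{middle}
hg\sim h'g'\iff g'=g^m\ \text{ and }\ \bar{h}'\in\tau_m([\bar h]_\B)\ \text{ for some }m\in M.
\end{equation}

\begin{prop}\label{inside}
Let $L\leq H_1$. Suppose that $\A^0=V(\Gamma,H)$ for a group $\Gamma\geq H_r$ such that:
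\begin{enumerate}
\tm{a} for every $\alpha\in\Gamma_e$, the permutation $\alpha^S$ induces an element of $\Theta$;
\tm{b} for all $\tau\in\Theta$, $s\in S$, and $s'\in\tau([s]_\B)$, there is $\alpha\in\Gamma_e$ such that $\alpha^S$ induces $\tau$ and takes $s$ to $s'$.
\end{enumerate}
Then $\A$ is schurian.
\end{prop}

\begin{proof}
First, we extend each $\alpha\in\Gamma_e$ to an automorphism of $\A$. Let $R$ be a transversal of $H_1$ in $H$ containing $e$. For $r\in R$, the map $\alpha_r:h\mapsto\alpha(rh)\alpha(r)^{-1}$ lies in $\Gamma_e$. Using~(a), choose any $m(r)\in M$ such that $\alpha_r^S$ induces $\tau_{m(r)}$, and define a permutation of $G$ by
$$f(rhg)=\alpha(rh)\,g^{m(r)},\qquad r\in R,~h\in H_1,~g\in P.$$
Let $x=ag$ and $y=bg'$, where $a,b\in H$ and $g,g'\in P$. If $ab^{-1}\notin H_1$, then Lemma~\ref{cosets}(1) gives
$$xy^{-1}\sim ab^{-1}\sim\alpha(a)\alpha(b)^{-1}\sim f(x)f(y)^{-1}.$$
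Otherwise $a=rh$ and $b=rh'$ with $r\in R$ and $h,h'\in H_1$, and
$$f(x)f(y)^{-1}=\alpha_r(h)\alpha_r(h')^{-1}\,(gg'^{-1})^{m(r)}.$$
This element lies in $[xy^{-1}]$: for $g=g'$ because $\alpha_r\in\aut(\A^0)$, and for $g\neq g'$ by~\eqref{middle}. So $f\in\aut(\A)_e$.

Second, $\A$ has the following automorphisms, each of which moves only one coset:
\begin{enumerate}
\tm{i} multiplication of one $U$-coset by an element of $P$;
\tm{ii} multiplication of one $H_1$-coset by an element of $L$.
\end{enumerate}
For~(i), we need $wP\subseteq[w]$ when $w\notin U$, which follows from Lemma~\ref{cosets}(1). For~(ii), we need $w\sim wl$ when $w\notin H_1$ and $l\in L$. This is Lemma~\ref{cosets}(2) if $w\notin H$. If $w\in H$, then $w\sim wz\sim wlz\sim wl$ by Lemma~\ref{cosets}(1) and~(2).

Now let $X$ be a basic set. The extensions $f$ show that $X\cap H$ lies in one orbit of $\aut(\A)_e$. This suffices if $X\subseteq H_1$. It also suffices if $X\subseteq G\setminus U$, because (i) moves any point of $X$ into $H$. Finally, let $X\subseteq U\setminus H_1$. By~\eqref{middle}, any two points of $X$ can be written as $hg$ and $h'g^m$ with $\bar{h}'\in\tau_m([\bar h]_\B)$. Take $\alpha$ from~(b) for $\tau_m$, $\bar h$, and $\bar{h}'$, and extend it with $m(e)=m$. Then $f(hg)\in h'g^mL$, and an automorphism of type~(ii) takes this point to $h'g^m$ while fixing $e$.
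\end{proof}

\begin{corl}\label{untwisted}
If $L\leq H_1$, $|\Theta|=1$, and $\A^0$ is schurian, then $\A$ is schurian.
\end{corl}

\begin{proof}
Here $\B=\A^0_S$, so $\Gamma=\aut(\A^0)$ satisfies~(a) and~(b).
\end{proof}

\section{$S$-rings over groups of order $8$}

The $S$-rings over a group $W$ of order~$4$ are $\Z W$, $\Z C_2\wr\Z C_2$, and $\T_W$. All are schurian. In the last two, the nonidentity basic sets have distinct sizes, so there are no nontrivial algebraic automorphisms.

In this section, $\C$ is an $S$-ring over $H\cong C_4\times C_2$ or $H\cong E_8$, and $T$ is the group of all $t\in H$ such that $\{t\}$ is a basic set.

\begin{lemm}\label{list}
One of the following statements holds:
\begin{enumerate}
\tm{1} $|T|\geq4$;
\tm{2} $|T|=2$ and $\C=\Z T\wr\C_{H/T}$;
\tm{3} $\C=\T_W\wr\Z C_2$ or $\C=\T_W\otimes\Z C_2$ for a subgroup $W$ of order~$4$;
\tm{4} $\C=\T_H$.
\end{enumerate}
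\end{lemm}

\begin{proof}
Let $|T|\leq2$. We claim that a basic set $X=\{x,y\}$ of size~$2$ is a $T$-coset. The group $H$ has at most two squares. So if $x^2\neq y^2$, then exactly one of $x,y$ is its own inverse, and $X^{-1}$ meets $X$ without being equal to it, which is impossible. Hence $xy^{-1}$ is an involution. It generates the $\C$-subgroup $\rad(X)$, so it lies in $T$.

Let $|T|=1$. All nonidentity basic sets have size at least~$3$. So either~(4) holds, or there are exactly two of them, $X$ and $Y$, of sizes $3$ and $4$. In the latter case $X=X^{-1}$, and $\un{X}^2=3e+a\un{X}+b\un{Y}$ with $3a+4b=6$. Thus $b=0$, the set $W=X\cup\{e\}$ is a subgroup, and $\C=\T_W\wr\Z C_2$.

Let $T=\{e,t\}$ have order~$2$, and suppose that~(2) fails. Then $Xt\neq X$ for some basic set $X$ outside $T$. By the claim, $|X|=3$ and $H\setminus T=X\cup Xt$. One of $X$ and $Xt$ contains an involution, so both are inverse-closed. Therefore
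$$\un{X}^2=(\un{Xt})^2=3e+a\un{X}+b\,\un{Xt},\qquad a+b=2.$$
Since $\un{X}^2\equiv\sum_{x\in X}x^2\pmod2$, at most three coefficients are odd, so $a$ and $b$ are even. Interchanging $X$ and $Xt$ if necessary, we get $b=0$. Then $W=X\cup\{e\}$ is a subgroup and $\C=\T_W\otimes\Z T$.
\end{proof}

\begin{lemm}\label{induced}
The $S$-ring $\C$ is schurian, and each of its algebraic automorphisms is induced by a permutation of $H$.
\end{lemm}

\begin{proof}
An algebraic automorphism $\tau$ acts on $T$ as a group automorphism $t\mapsto t'$. This settles the case $T=H$. If $|T|=4$, take any $x\notin T$ and $y\in\tau([x])$, and put
$$f(t)=t',\qquad f(xt)=yt'\qquad(t\in T).$$
Since $\tau([xt])=[yt']$ and $\tau$ commutes with inversion, $f$ induces $\tau$. Taking $\tau$ to be the identity shows that $\C$ is schurian.

In cases~(2)--(4) of Lemma~\ref{list}, $\C$ is trivial or is a wreath or tensor product of schurian $S$-rings, so it is schurian. In cases~(3) and~(4), $\tau$ is the identity. Indeed, two distinct nonidentity basic sets have equal size only in the tensor product, and there only one of them satisfies $\un{X}^2=3e+2\un{X}$. In case~(2), if $\tau$ is not the identity, then two basic sets outside $T$ have equal size, so all three $T$-cosets outside $T$ are basic sets. Then $\tau$ acts on $H/T$ as a group automorphism, and any permutation of $H$ that permutes the $T$-cosets in the same way induces $\tau$.
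\end{proof}

\begin{lemm}\label{alt}
Let $S\cong E_4$ be a $\C$-section with $\C_S=\T_S$. Then $\C=V(\Gamma,H)$ for a group $\Gamma\geq H_r$ such that $(\Gamma_e)^S=\alt(S)_e$.
\end{lemm}

\begin{proof}
In case~(1) of Lemma~\ref{list}, every $\C$-section of order~$4$ has a nonidentity basic set of size~$1$, and in case~(4) there is no such section. In case~(2), every nontrivial $\C$-subgroup contains $T$, so $S=H/T$. In case~(3), either $S=W$, or $\C$ is the tensor product and $S=H/T\cong W$. Thus $\C$ is one of
$$\Z C_2\wr\T_S,\qquad\T_S\wr\Z C_2,\qquad\T_S\otimes\Z C_2.$$
The group $\alt(S)$ is $2$-transitive, and it contains $S_r$ because $S\cong E_4$. So we can take $\Gamma$ to be $C_2\wr\alt(S)$, $\alt(S)\wr C_2$, or $\alt(S)\times C_2$, respectively.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

Let $\A$ be an $S$-ring over $H\times P$, where $H\cong C_4\times C_2$ or $H\cong E_8$, and $P\cong C_p$. We keep the notation of Sections~3 and~4. The $S$-ring $\A^0$ is schurian by Lemma~\ref{induced}. By Proposition~\ref{outside} and Corollary~\ref{untwisted}, we may assume that $L\leq H_1$ and $|\Theta|>1$. In particular, $|S|\geq4$. It suffices to find a group $\Gamma$ as in Proposition~\ref{inside}.

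\medskip
\noindent\textbf{Case 1: $|S|=8$.} Here $S=H$. Let $\Gamma\geq H_r$ be the group of all permutations of $H$ that induce an element of $\Theta$ on $\B$. Condition~(a) holds by definition. By Lemma~\ref{induced}, each $\tau\in\Theta$ is induced by a permutation, and after composing with a translation we may assume that it fixes $e$. This permutation takes $s$ into $\tau([s]_\B)$, and $\aut(\B)_e$ is transitive on that set by the same lemma. So~(b) holds. The orbits of $\Gamma_e$ are therefore the sets $\bigcup_{\tau\in\Theta}\tau([s]_\B)$, that is, $V(\Gamma,H)=\A^0$.

\medskip
\noindent\textbf{Case 2: $|S|=4$.} Since $|\Theta|>1$, we have $\B=\Z S$. So $\Theta$ is a subgroup of $\aut(S)$ of order $2$ or $3$, and its orbits are the basic sets of $\A^0_S$. Conditions~(a) and~(b) hold as soon as $(\Gamma_e)^S=\Theta$.

If $|\Theta|=2$, take $\Gamma=\aut(\A^0)$. The group $(\Gamma_e)^S$ has the same orbits as $\Theta$, which is generated by a transposition, so the two groups coincide. If $|\Theta|=3$, then $S\cong E_4$, $\A^0_S=\T_S$, and $\Theta=\alt(S)_e$, so Lemma~\ref{alt} provides $\Gamma$. \qed

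\section{Proofs of Theorems~\ref{main2} and~\ref{main3}}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\A$ be an $S$-ring over $H\times C_2$. The $S$-ring $\A^0$ is schurian because $H$ is a Schur group. If $L\nleq H_1$, apply Proposition~\ref{outside}. If $L\leq H_1$, then $|\Theta|$ divides $p-1=1$, and Corollary~\ref{untwisted} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The group $C_3\times C_{3^k}$ is a Schur group for every $k\geq1$ by \cite[Theorem~1.1]{Ry}, and $E_9\times C_q$ is a Schur group for every prime $q$ by \cite[Theorem~1.1]{PR}. So Theorem~\ref{main3} covers $C_6\times C_{3^k}$, and also $E_9\times C_{2q}$ for odd $q$. The remaining group $E_9\times C_4$, of order~$36$, is a Schur group by the enumeration of $S$-rings over small groups (\cite{Ziv}; see also \cite[Section~1]{EKP2}).
\end{proof}

\begin{rem}
The proof in~\cite{RyII} passes through the statement that a nontrivial $S$-ring over one of these groups is cyclotomic (its basic sets are the orbits of a subgroup of $\aut(G)$), or a nontrivial tensor or generalized wreath product. We did not need this. Except for $E_9\times C_4$, which is checked by computer in~\cite{RyII}, it follows from our lemmas.

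Indeed, by Lemma~\ref{cosets} and~\eqref{star}, $\A$ is both the $H_1P_1/P_1$- and the $H_1/(H_1\cap P_1)$-wreath product. If both products are trivial, then $G=H_1\times P_1$. For $|L|>1$, property~\eqref{star} then gives $\A=\A_{H_1}\otimes\T_{P_1}$. For $|L|=1$, $\A$ is dense, and it is a tensor product if $|\Theta|=1$. Otherwise $|H|=8$ and $\B$ falls under case~(1) or~(2) of Lemma~\ref{list}. If $T=H$, then $\A$ is cyclotomic by~\eqref{form}. If not, the basic sets of $\B$ outside $T$ are unions of cosets of a nontrivial $\Theta$-invariant group $N\leq T$, and $\A$ is the $TP/N$-wreath product.
\end{rem}

\begin{rem}\label{e16}
The prime $p$ enters the hypothesis of Proposition~\ref{inside} only through $\Theta$. For $H=E_{16}$, this group has order at most~$2$ both for $p=3$ and for $p=23$. This suggests that $E_{16}\times C_3$ and $E_{16}\times C_{23}$ behave alike, whereas according to~\cite{RyI} only the first is a Schur group. We have not examined the proof given there, and we raise this only as a question about that entry of the classification. Nothing above depends on it.
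\end{rem}

\end{document}
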